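\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[prop]{Remark}
\newtheorem{ex}[prop]{Example}
\numberwithin{equation}{section}

\def\co{\colon\thinspace}
\newcommand{\C}{\mathbb C}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\D}{\mathbb D}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\HH}{\mathcal H}
\newcommand{\KK}{\mathcal K}
\newcommand{\LL}{\mathcal L}
\newcommand{\WW}{\mathcal W}
\newcommand{\rmd}{\mathrm d}
\newcommand{\rme}{\mathrm e}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Wh}{Wh}

\begin{document}

\title[Plus constructions and torsion in Reeb dynamics]
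{Plus constructions and Whitehead torsion in Reeb dynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We determine all homotopy types of compact contact manifolds that have no short contractible periodic Reeb orbits and agree near the boundary with the model neighbourhood of a subcritical isotropic submanifold $Q$. They are the plus constructions on $Q$ with finitely presented fundamental group. Each of them occurs for every boundary shape and with arbitrarily large minimal period. Non-trivial Whitehead torsion occurs as well.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Introduction\label{sec:intro}}

Eliashberg--Hofer \cite{eh94} showed that Reeb dynamics recognises the $3$-ball: a compact strict contact manifold that looks like the standard ball near its boundary either is a ball or carries a short periodic Reeb orbit. Their proof rules out trapped orbits, which is impossible in higher dimensions by Geiges--R\"ottgen--Zehmisch \cite{grz14}. Geiges--Zehmisch \cite{gz16} nevertheless extended the theorem to all odd-dimensional balls. They used an evaluation map of degree one, in the manner of the Eliashberg--Floer--McDuff theorem \cite{mcd91}.

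Barth--Schneider--Zehmisch \cite{bsz19} passed from balls to neighbourhoods of subcritical isotropic tori. Kwon--Wiegand--Zehmisch \cite{kwz22} treated the model neighbourhood $M_0$ of any closed oriented subcritical isotropic $Q$. They prove that a manifold $M$ with the boundary of $M_0$ and without short orbits has the homology of $M_0$. To obtain the homotopy type they assume that $\pi_1Q$ is abelian and, in addition, that $\pi_1Q$ is finite, $Q$ is aspherical, or $\partial M$ is a simple space. For the diffeomorphism type they further need $\dim M\geq7$ and a trivial Whitehead group. (The subject is also taken up in the thesis \cite{beck23}, which we were unable to consult.) Similar hypotheses appear in the work of Barth--Geiges--Zehmisch \cite{bgz19} on symplectic fillings. For fillings, Zhou \cite{zhou20} showed that an abelian fundamental group with trivial Whitehead group is enough.

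One might expect that $M$ is always diffeomorphic to $M_0$. The purpose of this paper is to show that this is false, and to find the correct statement about the homotopy type. For every closed $Q$ the manifold $M$ is a Quillen plus construction on $Q$. Conversely, every plus construction with finitely presented fundamental group occurs, and so does every Whitehead torsion of the form $\tau+\bar\tau$. The examples exist for any prescribed boundary and any prescribed lower bound on the periods, see Theorem~\ref{thm:main}.

The restrictions on $M$ come from the moduli space of \cite{kwz22}, used with local coefficients. Most of our work goes into the examples. We start from a homologically trivial Weinstein cobordism, as Courte \cite{cou14} did for a different purpose. The corresponding contact surgery creates short periodic orbits. We identify them with critical points of functions on the product of the cobordism with a surface, and then cancel them or move them to large action. That critical points forced by a perfect group disappear after stabilisation is known from stable Morse theory, see Damian \cite{dam02}. Perturbations of resonant systems by functions with few critical points also underlie recent counterexamples to the strong Arnold conjecture, see the account in \cite{bk26}; compare also \cite{oai26}.

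%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Short orbits and boundary shape\label{sec:results}}

\subsection{The setting\label{subsec:setting}}

We use the framework of \cite[Section 2]{kwz22}. Fix a closed, connected $d$-manifold $Q$, orientable or not, and an integer $n\geq d+1$. Write $G=\pi_1Q$. The model is
\[
C=\R\times T^*Q\times\C\times\C^{n-1-d}\,,\qquad
\alpha_0=\rmd b+\lambda_Q+\tfrac12(x_0\rmd y_0-y_0\rmd x_0)-\sum_{j\geq1}y_j\rmd x_j\,,
\]
with $\lambda_Q$ the canonical $1$-form. It contains the cylinder $Z=\{x_0^2+y_0^2\leq1\}$.

A {\bf shape} is a hypersurface $S\subset C$, diffeomorphic to the sphere bundle of the vector bundle $C\to Q$, that meets the fibres transversely in $(2n-d)$-spheres $S_q$. One requires that a line in direction $\partial_b$ meets $S_q$ at most twice, transversely if twice, and that the points of tangency form a $(2n-d-1)$-sphere. The compact domain $D$ bounded by $S$ is a copy of the disc bundle
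\[
M_0=D\big(T^*Q\oplus\underline{\R}^{2n+1-2d}\big)\,.
\]
A compact, connected strict contact manifold $(M,\alpha)$ {\bf has shape} $S$ if a collar of $\partial M$ is identified with a collar of $S$ in $D$ so that $\alpha=\alpha_0$ there. The least period of a contractible closed Reeb orbit is denoted by $\inf_0(\alpha)\in(0,\infty]$.

Since $2n-d\geq d+2$, the bundle $S\to Q$ has a section, unique up to homotopy. It defines a map
\[
\iota\co Q\longrightarrow S=\partial M\subset M\,.
\]

\subsection{Acyclic maps and torsion\label{subsec:topology}}

A map $Q\to M$ is {\bf acyclic} if it induces isomorphisms in homology for all local systems on $M$ or, equivalently, if its homotopy fibre has the homology of a point. Such a map is onto on $\pi_1$ with perfect kernel $K$. The homotopy type of $M$ is determined by $K$ and is called the {\bf plus construction} $Q^+_K$. The map is a homotopy equivalence precisely if $K=1$. For all this see \cite{hh79}. We call a normal subgroup $K\subset G$ {\bf admissible} if it is perfect and is the normal closure of finitely many elements. The second condition says that $G/K$ is finitely presented.

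Cobordisms between manifolds with boundary are understood to be products along the boundary. We write $\tau\mapsto\bar\tau$ for the involution of the Whitehead group $\Wh(G)$ induced by $g\mapsto g^{-1}$. The following facts about compact oriented $h$-cobordisms $(E;E_-,E_+)$ will be used, see \cite{mil66,coh73}. Torsion is additive under composition, it doubles under the product with $S^2$, and
\begin{equation}\label{eq:duality}
\tau(E,E_+)=(-1)^{\dim E-1}\,\overline{\tau(E,E_-)}\,.
\end{equation}
If $\dim E\geq6$, then $h$-cobordisms on $E_-$ are classified by their torsion, each torsion is realised with handles of index $2$ and $3$, and $E\setminus E_+\cong E_-\times[0,1)$.

\subsection{Main theorem\label{subsec:main}}

\begin{thm}\label{thm:main}
Let $Q$ be a closed, connected manifold of dimension $d\leq n-1$ and let $S\subset\Int Z$ be a shape. If $(M,\alpha)$ has shape $S$ and $\inf_0(\alpha)\geq\pi$, then:
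\begin{enumerate}
\item[(i)] The map $\iota$ is acyclic. Its kernel $K$ on $\pi_1$ is admissible and $M\simeq Q^+_K$.
\item[(ii)] If $K=1$, then $\iota$ is a homotopy equivalence, its torsion $\tau(\iota)\in\Wh(G)$ is fixed by the involution, and $\Int M$ is diffeomorphic to $\Int M_0$. If moreover $\tau(\iota)=0$, then $M$ is diffeomorphic to $M_0$.
\end{enumerate}
Conversely, let $T>0$ be arbitrary.
\begin{enumerate}
\item[(iii)] For each admissible $K\subset G$ there exists $(M,\alpha)$ of shape $S$, without any closed Reeb orbit of period $\leq T$, such that $\iota$ is acyclic with kernel $K$.
\item[(iv)] For each $\tau\in\Wh(G)$ there exists $(M,\alpha)$ of shape $S$, without any closed Reeb orbit of period $\leq T$, such that $\iota$ is a homotopy equivalence with $\tau(\iota)=\tau+\bar\tau$.
\end{enumerate}
\end{thm}

\subsection{Comments on Theorem \ref{thm:main}\label{subsec:comments}}

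An abelian group has no non-trivial perfect subgroup. Thus (i) and (ii) contain \cite[Theorem 2.1]{kwz22}. They remove from it the orientability of $Q$, the conditions (a)--(c), and the bound $2n+1\geq7$. Parts (iii) and (iv) show what has to take the place of the two remaining hypotheses. The following is immediate from the theorem.

\begin{cor}\label{cor:iff}
Fix a shape $S\subset\Int Z$ and a real number $T\geq\pi$, and consider all $(M,\alpha)$ of shape $S$ with $\inf_0(\alpha)\geq T$.
\begin{enumerate}
\item[(a)] Their homotopy types are exactly the $Q^+_K$ with $K$ admissible.
\item[(b)] The map $\iota$ is a homotopy equivalence for all of them if and only if $G$ has no non-trivial admissible subgroup.
\item[(c)] Suppose that $G$ is as in {\rm (b)} and that $\Wh(G)$ has no element of order two. Then $\iota$ is a simple homotopy equivalence for all of them if and only if the involution on $\Wh(G)$ is $-\mathrm{id}$.
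\end{enumerate}
\end{cor}

\begin{ex}\label{ex:rigid}
If $G$ is residually solvable, then $M\simeq Q$ and $\Int M\cong\Int M_0$. If $G$ is free, free abelian, or a surface group, then in addition $\Wh(G)=0$, see \cite{mil66,wal78}, so that $M\cong M_0$. This covers all $Q$ of dimension $d\leq2$.
\end{ex}

\begin{ex}
Let $Q$ be a homology $3$-sphere other than $S^3$, for instance the Poincar\'e sphere or a hyperbolic one, and take $K=G$. For each $n\geq4$ we obtain a simply connected $M\simeq S^3$. So commutativity of $G$ cannot be omitted from \cite[Theorem 2.1]{kwz22}, even if $G$ is finite or $Q$ is aspherical.
\end{ex}

\begin{ex}
Let $Q=L(5,1)$ and $n\geq4$. Here $\Wh(G)\cong\Z$ with trivial involution \cite[Section 6]{mil66}, so every even torsion occurs. Homeomorphisms are simple \cite{cha74}, and $Q$ has only finitely many self-equivalences up to homotopy \cite[\S29]{coh73}. Hence each homeomorphism type of $M$ accounts for finitely many values of $\tau(\iota)$. For every $S$ and $T$ we obtain infinitely many pairwise non-homeomorphic manifolds $M$, all with the interior of $M_0$.
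\end{ex}

\begin{rem}
Two questions are not settled here. Our contact forms depend on $T$ and we do not control orbits of longer period, so we do not know whether (iii) and (iv) hold for completely aperiodic Reeb flows. Secondly, the possible torsions are located only between the subgroups $\{\tau+\bar\tau\}$ and $\{\tau=\bar\tau\}$ of $\Wh(G)$, whose quotient is annihilated by $2$.
\end{rem}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{The degree method with local coefficients\label{sec:degree}}

In this section $(M,\alpha)$ has shape $S\subset\Int Z$ and $\inf_0(\alpha)\geq\pi$. For $d=0$ the manifold $M$ is a ball by \cite{eh94,gz16}. We therefore assume $d\geq1$, so that $n\geq2$.

\subsection{The evaluation map}

Put $\hat Z=(Z\setminus\Int D)\cup M$, a manifold that deformation retracts onto $M$ and is oriented by its contact form. Let
\[
Z_1=\R\times T^*Q\times\{1\}\times\C^{n-1-d}\subset\partial\hat Z\,,
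\]
and let $\D\subset\C$ be the closed unit disc. All we need about holomorphic curves is the following result.

\begin{thm}[{\cite[Sections 2.5 and 6--8]{kwz22}}]\label{thm:ev}
There exist a $(2n-1)$-manifold $\WW$ without boundary and a proper map
\[
\ev\co(\WW\times\D,\WW\times\partial\D)\longrightarrow(\hat Z,\partial\hat Z)
\]
of degree one modulo $2$ with $\ev(\WW\times\{1\})\subset Z_1$. If $Q$ is oriented, then so is $\WW$, and $\ev$ has degree one.
\end{thm}

Contracting $\D$ to $1$ deforms $\ev$ into $Z_1$, and $Z_1$ deformation retracts onto a section of $Z\setminus\Int D\to Q$. Hence $\ev$ factors through $\iota$ up to homotopy.

\subsection{Acyclicity}

\begin{proof}[{\bf Proof of Theorem \ref{thm:main} (i)}]
First let $Q$ be oriented, and let $\LL$ be a local system on $\hat Z\simeq M$. The fundamental classes in locally finite homology relative to the boundary satisfy
\[
\ev_*\big(\ev^*c\cap[\WW\times\D]\big)=c\cap[\hat Z]\,.
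\]
By Poincar\'e duality, the right-hand side runs through $H_*(\hat Z;\LL)$ as $c$ runs through $H^*_c(\hat Z,\partial\hat Z;\LL)$. For $c\in H^*(\hat Z;\LL)$ it vanishes only if $c=0$. So $\ev$ is surjective in homology and injective in cohomology with coefficients in $\LL$, and the same follows for $\iota$.

In particular $H^k(M;\LL)=0$ for $k>d$. By duality $H_k(M,\partial M;\LL)=0$ for $k\leq2n-d$. The pair $(\partial M,Q)$ is $(2n-d-1)$-connected, and $2n-d-1\geq d+1$. The sequence of the triple gives $H_k(M,Q;\LL)=0$ for $k\leq d+1$. Thus $\iota_*$ is injective in degrees $k\leq d$, which are the only degrees in which $Q$ has homology. This proves that $\iota$ is acyclic.

If $Q$ is not orientable, the same argument with constant coefficients $\Z_2$ shows that $\iota$ induces an isomorphism on $H^1(\,\cdot\,;\Z_2)$. The orientation cover $Q'\to Q$ is therefore the restriction of a double cover $M'\to M$. Since $Q\to S$ is an isomorphism on $\pi_1$, the manifold $M'$ has the lifted shape in the model for $Q'$. Contractible orbits in $M'$ project to contractible orbits in $M$. So $Q'\to M'$ is acyclic by the first case, and it has the same homotopy fibre as $\iota$.

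Finally, $K$ is admissible because $G/K=\pi_1M$ is finitely presented.
\end{proof}

\subsection{The diffeomorphism type}

\begin{proof}[{\bf Proof of Theorem \ref{thm:main} (ii)}]
By (i) the map $\iota$ is a homotopy equivalence. Let $R_-\subset S$ be a fibrewise tubular neighbourhood of the section, and $R_+$ the complement of a slightly larger open one. Both are disc bundles over $Q$, so their sections are simple homotopy equivalences $Q\to R_\pm$. These two sections are homotopic in $S$. Hence $(M;R_-,R_+)$ is an $h$-cobordism with $\tau(M,R_\pm)=\tau(\iota)$. As $\dim M$ is odd, \eqref{eq:duality} gives $\tau(\iota)=\overline{\tau(\iota)}$.

Let $n\geq3$. Push the section into the collar of $\partial M$ and identify a tubular neighbourhood of it with $M_0$. Set $E=M\setminus\Int M_0$. The codimension of $Q$ is at least three, so $E$ and both of its boundary components map isomorphically to $M$ on $\pi_1$. By excision $H_*(E,\partial M_0;\Z[G])=0$, and by duality $H_*(E,\partial M;\Z[G])=0$. So $E$ is an $h$-cobordism, with $\tau(E,\partial M_0)=\tau(M,M_0)=\tau(\iota)$. The claims follow from Section~\ref{subsec:topology}.

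If $n=2$, then $Q=S^1$ and $\partial M=S^1\times S^3$. By van Kampen and Mayer--Vietoris, $M\cup(D^2\times S^3)$ is a homotopy $5$-sphere, hence diffeomorphic to $S^5$, see \cite{km63}. The knot $\{0\}\times S^3$ has exterior $M\simeq S^1$. A smooth knot $S^3\subset S^5$ with this property is trivial \cite{lev70}. Therefore $M\cong S^1\times D^4=M_0$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Cobordisms and critical points\label{sec:morse}}

We turn to (iii) and (iv). For $d\leq2$ one can take $M=D$, by Example~\ref{ex:rigid}. From now on $d\geq3$, and hence $n\geq4$.

This section provides a Weinstein cobordism $F$ of dimension $2n-2$ and two lemmas in Morse theory. Section~\ref{sec:dynamics} turns them into a hypersurface without short orbits, and Section~\ref{sec:insertion} places this hypersurface inside the given shape.

\subsection{Splitting off a plane\label{subsec:split}}

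Each $\C^l$ now carries the radial Liouville form $\lambda_0$, with Liouville field $Y_0$. An embedding is {\bf exact} if it preserves the given primitives up to an exact form. Hamiltonian vector fields are defined by $i_{X_H}\omega=-\rmd H$.

\begin{lem}\label{lem:split}
There exist a Weinstein manifold $(V,\lambda_V)$ of finite type and dimension $2n-4$ and an exact embedding $j\co V\times\C\to T^*Q\times\C^{n-1-d}$ that is an isomorphism on $\pi_1$.
\end{lem}

\begin{proof}
For $n\geq d+2$ take $V=T^*Q\times\C^{n-2-d}$. Let $n=d+1$. A Morse function on $Q$ with critical values ordered by index gives a Weinstein structure on $T^*Q$ whose Liouville form differs from $\lambda_Q$ by an exact form \cite[Example 11.12]{ce12}. The handles of index $\leq2$ form a Weinstein domain with fundamental group $G$, which is subcritical as $d\geq3$. The Liouville flow embeds its completion into $T^*Q$. By Cieliebak's theorem \cite{cie02} a subcritical domain is deformation equivalent to a split one. So this completion is exact symplectomorphic to some $V\times\C$.
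\end{proof}

Consider the contactisation
\[
(N,\beta)=(\R\times V,\rmd b+\lambda_V)\,,\qquad\dim N=2n-3\geq5\,.
\]
Fix a compact, connected submanifold $N_0\subset N$ of codimension zero such that $\pi_1N_0\to\pi_1N=G$ is an isomorphism.

\subsection{Two cobordisms\label{subsec:cob}}

Let $(F;N_0,N_1)$ be a cobordism with handles of index $2$ and $3$ of one of the following types.
\begin{enumerate}
\item[(P)] For a given admissible $K$, the map $\pi_1N_0\to\pi_1F$ is the projection $G\to G/K$, and the handle complex over $\Z[G/K]$ is acyclic with zero torsion.
\item[(W)] For a given $\tau\in\Wh(G)$, the cobordism $F$ is an $h$-cobordism with $\tau(F,N_0)=\tau$.
\end{enumerate}
In both cases $\pi_1N_1=\pi_1F$, because the dual handles have index at least $2n-5\geq3$.

Type (P) is the plus construction for manifolds, cf.\ \cite[Section 11.1]{fq90}, which we recall. Attach $2$-handles along finitely many loops that normally generate $K$, and call the trace $F'$. Since $H_1(N_0;\Z[G/K])=K/[K,K]=0$, the map
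\[
\pi_2F'=H_2(F';\Z[G/K])\longrightarrow H_2(F',N_0;\Z[G/K])
\]
is onto. Choose classes $c_i\in\pi_2F'$ that map to the basis given by the handles. Changing the framing of the $i$-th handle changes $w_2(c_i)$ and no other $w_2(c_l)$, so we may assume that all $w_2(c_i)$ vanish. By general position the $c_i$ are represented by disjoint embedded spheres in the upper boundary of $F'$, and these have trivial normal bundles. Attach $3$-handles along them. The differential of the handle complex is then the identity matrix.

\subsection{The Weinstein structure\label{subsec:weinstein}}

Define the {\bf core}
\[
\hat F_0=\big((-\infty,0]\times N_0\big)\cup F\cup\big([1,\infty)\times N_1\big)
\]
and put $\hat F=\hat F_0\cup\big(\R\times(N\setminus\Int N_0)\big)$. The real coordinate on $\hat F\setminus\Int F$ is called $s$.

The obstructions to extending the almost complex structure of the symplectisation of $N$ over $F$ lie in cohomology groups of $(F,N_0)$ with constant coefficients, and these vanish. Eliashberg's theorem \cite{eli90}, \cite[Theorem 13.1]{ce12} says that on an almost complex cobordism of dimension at least $6$, handles of index at most half the dimension can be realised as Weinstein handles \cite{wei91}. The construction takes place near the attaching spheres, so it applies to $N$. It gives a Liouville form $\lambda$ on $\hat F$, with Liouville field $Y$, and a Morse function $f$ with these properties:
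\begin{enumerate}
\item[(1)] Outside a compact subset of $\Int F$ we have $f=s$ and $Y=\partial_s$.
\item[(2)] The function $f\co F\to[0,1]$ induces the given handles, and $Yf>0$ away from its critical points.
\item[(3)] On $(-\infty,0]\times N$ and on $\R\times(N\setminus N_0)$ we have $\lambda=\rme^s\beta$.
\end{enumerate}
We write $F[s_0,s_1]=\hat F_0\cap\{s_0\leq f\leq s_1\}$. Derivatives on $\hat F$ are measured in a fixed metric that is a product on $\{s\leq0\}$ and on $\{s\geq1\}$.

\subsection{Cancelling critical points}

Let $P$ be either the cylinder $\R\times S^1$ with coordinates $(y,\theta)$, or the plane $\C\ni u$ with the function $y=|u|^2$.

\begin{lem}\label{lem:cancel}
Let $F$ be of type {\rm (P)}. There is a function $e$ with compact support in $\Int\hat F_0\times P$ such that $g=f-y^2+e$ has no critical points on $\hat F\times P$.
\end{lem}

\begin{proof}
Perturb $-y^2$ near $\{y=0\}$ to a Morse function $\kappa\leq0$ with one maximum and, on the cylinder, one saddle. If the perturbation is small, the critical values of $h=f+\kappa$ lie in $(0,1)$. Choose a complete gradient-like field for $h$ on $\hat F_0\times P$ that is the sum of Morse--Smale fields on the factors, the first one equal to $\partial_s$ outside a compact subset of $\Int F$. The set $P_1=\{|y|\leq1\}$ is forward invariant.

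The level $\{h=1\}$ is a graph over $N_1\times P$. The ascending manifolds of the critical points meet it in the interior of $N_1\times P_1$. Let $E$ consist of all points of $\{0\leq h\leq1\}$ whose forward trajectory reaches $N_1\times P_1$ or converges to a critical point. This is a compact cobordism of dimension $2n\geq8$ with upper end $N_1\times P_1$. Its side boundary consists of trajectories, and it contains all critical points of $h$.

These critical points have index between $3$ and $5$, hence coindex at least $3$. So both ends of $E$ include isomorphically on $\pi_1$, and $\pi_1E=(G/K)\times\pi_1P$. Over this group ring the Morse complex of $h$ is the tensor product of those of $f$ and $\kappa$. By (P) it is acyclic with zero torsion. The $s$-cobordism theorem allows us to replace $h$ in the interior of $E$ by a function without critical points.
\end{proof}

The sign of $y^2$ matters. With $+y^2$ the handles of index $2$ would persist, and the two ends of $E$ would have different fundamental groups.

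\subsection{Moving critical points}

Torsion cannot be cancelled in this way, but it can be carried along a thin tube.

\begin{lem}\label{lem:move}
Let $F$ be of type {\rm (W)} and let $\Delta\subset\CP^1$ be a closed disc. For $m\in\mathbb N$ set
\[
\KK_m=\big(F[-1,1]\times\CP^1\big)\cup\big(F[-m,1]\times\Delta\big)\,.
\]
There are functions $g_m$ on $\hat F\times\CP^1$ such that
\begin{enumerate}
\item[(a)] $g_m=f$ outside $\KK_m$, and $g_m\leq1$ on $\KK_m$;
\item[(b)] all critical values of $g_m$ are smaller than $-m+1$;
\item[(c)] the first and second derivatives of $g_m$ on $\KK_m$ are bounded independently of $m$.
\end{enumerate}
\end{lem}

\begin{proof}
The manifold $N_0\times\Delta$ has fundamental group $G$. Write $[0,1]\times N_0\times\Delta$ as the union of a lower $h$-cobordism $A_-$ of torsion $2\tau$ and an upper one $A_+$ of torsion $-2\tau$, meeting along $\{s=\frac12\}$ near the side boundary. Choose a function $h$ on this product that equals $s$ near the whole boundary, maps the interior to $(0,1)$, and has $\frac12$ as a regular value with $A_-=\{h\leq\frac12\}$.

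For $i=1,\ldots,m$ replace $f$ on $[-i,-i+1]\times N_0\times\Delta$ by the translate $h(s+i,\cdot)-i$. Call the result $g'$. The cobordisms
\[
\big\{-i-\tfrac12\leq g'\leq-i+\tfrac12\big\}\cap\big(\hat F_0\times\Delta\big)\,,\qquad i=1,\ldots,m-1\,,
\]
are translates of a single one, composed of $A_+$ and $A_-$. It has zero torsion. The cobordism
\[
\big\{-\tfrac12\leq g'\leq1\big\}\cap\big(\hat F_0\times\CP^1\big)
\]
is composed of $A_+$, extended as a product over the complement of $\Delta$, and $F\times\CP^1$. Its torsion is $-2\tau+2\tau=0$.

In the interior of each of these cobordisms replace $g'$ by a function without critical points, making the same choice on all translates and for all $m$. This defines $g_m$. The remaining critical points lie in the lowest copy of $A_-$, which gives (b). Up to translation only three different pieces occur, which gives (c).
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

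\section{Hypersurfaces without short orbits\label{sec:dynamics}}

On $\C^2\ni w=(w_0,w_1)$ set $\mu_i=\pi|w_i|^2$ and $\rho=\mu_0+\mu_1$. The Hamiltonian flows of $\mu_0$, $\mu_1$ and $\rho$ have period $1$.

Suppose that $N_0\times B^4$, with $B^4$ a closed ball, is embedded in the interior of a $(2n+1)$-manifold $X$. Attach $F\times B^4$ to $[0,1]\times X$ along $\{1\}\times N_0\times B^4$. We say that the upper end of this cobordism arises from $X$ by {\bf surgery with} $F$. The goal of this section is:

\begin{prop}\label{prop:local}
Let $F$ be of type {\rm (P)} or {\rm (W)} and let $T>0$. There exist $\Lambda>0$ and a compact set $A\subset N$ with the following property. For every $\delta\in(0,T)$ the strict contact manifold $(N\times\C^2,\Lambda\beta+\lambda_0)$ can be modified on a compact subset of
\[
A\times\{\mu_0<4\delta,\ \mu_1<4T\}
\]
so that the result $\Sigma$ has no closed Reeb orbit of period $\leq T$ and, as a smooth manifold, arises by surgery with $F$.
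\end{prop}

It will be essential in Section~\ref{sec:insertion} that $\Lambda$ and $A$ do not depend on $\delta$. Closed orbits of period $\leq T$ are called {\bf short} from now on.

\subsection{Slow vector fields\label{subsec:slow}}

By Yorke \cite{yor69}, a non-constant closed orbit of a vector field on Euclidean space with Lipschitz constant $\ell$ has period at least $2\pi/\ell$. We use this as follows. Let $\KK$ be a subset of a Riemannian manifold whose geometry is bounded on the $r$-neighbourhood of $\KK$. If a vector field is sufficiently $C^1$-small on that neighbourhood, then all its short closed orbits through $\KK$ are constant, because they stay in a single chart. The required smallness depends only on $T$, $r$, and the bounds on the geometry.

\subsection{A first hypersurface\label{subsec:first}}

Choose a function $N\to[0,1]$ with compact support $A$ that equals $1$ near $N_0$. It defines a function $\chi$ on $\hat F$ that equals $1$ near the core and satisfies $Y\chi=0$.

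Let $X_c$, $c\in[0,1]$, be the Hamiltonian vector field of $\rme^f(1-c\chi)$ on $(\hat F,\rmd\lambda)$. It equals $\partial_b$ outside $\supp\chi$, and it is invariant under translation in $s$ on $\{s\leq0\}$ and on $\{s\geq1\}$. So the $X_c$ are uniformly $C^1$-bounded near $\supp\chi$. By Section~\ref{subsec:slow} we can fix $\Lambda$ so large that
\begin{equation}\label{eq:lambda}
\text{all short closed orbits of $\Lambda^{-1}X_c$, $c\in[0,1]$, are constant.}
\end{equation}

Now let $\delta\in(0,T)$ be given. A {\bf profile} consists of a number $a>0$ and a smooth function $k\geq0$ on $\C^2$ with compact support in $\{\mu_0<4\delta,\ \mu_1<4T\}$ such that
\[
k(0)>a+1\,,\qquad
Y_0k<0\ \text{ on }\{k>0\}\setminus\{0\}\,,\qquad
Y_0k\leq-1\ \text{ on }\{a\leq k\leq a+1\}\,.
\]
Equip $\hat F\times\C^2$ with the Liouville form $\Lambda\rme^a\lambda+\lambda_0$, whose Liouville field is $Y+Y_0$. Define
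\[
\Sigma_0=\{\HH=1\}\,,\qquad
\HH(x,w)=\rme^{f(x)+a}\Big(1-\chi(x)+\chi(x)\rme^{-k(w)}\Big)\,.
\]
Where $\chi=1$, the equation of $\Sigma_0$ is $f+a=k$. Where $\chi k=0$, it is $s=-a$, and the induced $1$-form is $\Lambda\beta+\lambda_0$. The part of $\Sigma_0$ in $\supp\chi\times\supp k$ is compact.

\begin{lem}\label{lem:first}
For every profile, $\Sigma_0$ is transverse to $Y+Y_0$ and arises from $N\times\C^2$ by surgery with $F$. Each short closed Reeb orbit on $\Sigma_0$ lies in $\{x\}\times\C^2$ for a critical point $x$ of $f$.
\end{lem}

\begin{proof}
On $\Sigma_0$ we have
\[
(Y+Y_0)\HH=Yf-\chi\,\rme^{f+a-k}\,Y_0k\,,
\]
a sum of two non-negative terms. For $x\notin F$ the first one equals $1$. For $x\in F$ we have $k=f+a\in[a,a+1]$, so the second one is at least $1$. Hence $\Sigma_0$ is of contact type, and its Reeb field is $X_\HH$ divided by a function $\geq1$.

A short closed Reeb orbit is therefore a reparametrised short closed orbit of $X_\HH$. The function $k$ is constant along it. Its $\hat F$-component is an orbit of $\Lambda^{-1}X_c$ with $c=1-\rme^{-k}<1$. By \eqref{eq:lambda} this component is a critical point $x$ of $\rme^f(1-c\chi)$. Differentiating along $Y$ gives $Yf(x)=0$, so $x$ is a critical point of $f$.

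For the topology let $B^4$ be the star-shaped ball $\{k\geq a+1\}$. The region
\[
\big(\{f\leq-a\}\times\C^2\big)\cup\big(F[-a,1]\times B^4\big)
\]
lies in $\{\HH\leq1\}$, and its boundary arises from $N\times\C^2$ by surgery with $F$. Add to $Y+Y_0$ a vector field on $N$ that points out of $N_0$ and is supported so close to $\partial N_0$ that it annihilates $f$ and $\chi$. The sum points outwards along all faces of the region and along $\Sigma_0$. Each trajectory that crosses one of these two hypersurfaces crosses the other, and does so once. So the flow identifies them after the corners are rounded.
\end{proof}

\subsection{Graphs with circle symmetry\label{subsec:graphs}}

Let $\nu$ be a combination of $\mu_0$ and $\mu_1$ with positive, commensurable coefficients. Its flow generates a circle $\Gamma$ in the standard $2$-torus. Suppose that $\Gamma$ acts freely on a torus-invariant open cone in $\C^2\setminus\{0\}$. Let $P_\nu$ be the quotient of this cone by $\Gamma$ and by dilations. It carries the reduced area form $\omega_\nu$ of the level $\{\nu=1\}$. The reduced form of the level $\{\nu=c\}$ is $c\,\omega_\nu$.

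For a function $H$ on an open subset of $\hat F\times P_\nu$ consider the hypersurface
\begin{equation}\label{eq:graph}
\log\big(\nu(w)/\delta\big)+H\big(x,[w]\big)=0\,.
\end{equation}
The derivative of the left-hand side along $Y+Y_0$ is $1+YH$. If this is positive, the hypersurface is of contact type. Its Reeb field is the Hamiltonian field of the left-hand side divided by $1+YH$. It projects to the vector field
\begin{equation}\label{eq:reduced}
\frac{1}{1+YH}\Big(X'_H+\frac{\rme^{H}}{\delta}X''_H\Big)
\end{equation}
on $\hat F\times P_\nu$. Here $X'_H$ and $X''_H$ are the partial Hamiltonian fields with respect to $\Lambda\rme^a\rmd\lambda$ and $\omega_\nu$. The zeros of \eqref{eq:reduced} are the critical points of $H$. Over such a point the Reeb field equals $X_\nu/\nu$.

We will choose profiles for which parts of $\Sigma_0\cap\{\chi=1,\,k>0\}$ have the form \eqref{eq:graph}, and then change $H$ on a compact set. This moves points of $\Sigma_0$ along rays $\{x\}\times\R^+w$. Each of these rays meets $\Sigma_0$ only once, so the new hypersurface $\Sigma$ is isotopic to $\Sigma_0$.

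\subsection{Removing resonances}

\begin{proof}[{\bf Proof of Proposition \ref{prop:local} for type (P)}]
On $\C^2\setminus\{0\}$ put $t=\mu_1/\rho\in[0,1]$ and
\[
\sigma=\mu_0+\mu_1+\frac{\mu_0\mu_1}{\mu_0+\mu_1}=\rho\,\big(1+t-t^2\big)\,.
\]
The flow of $X_\sigma$ preserves $t$ and rotates $w_0$ and $w_1$ with the frequencies $1+t^2$ and $1+(1-t)^2$. These lie in $[1,2]$ and their ratio is strictly monotone in $t$. Hence the closed orbits of $X_\sigma$ of period $\leq2T/\delta$ occur for only finitely many values $t_*$ of $t$, which we call {\bf resonant}.

For a resonant value set
\[
\nu=(1+t_*^2)\,\mu_0+\big(1+(1-t_*)^2\big)\,\mu_1\,.
\]
The coefficients are commensurable, and a direct computation gives
\[
\sigma=\nu-\rho\,(t-t_*)^2\,.
\]
As $\rho/\nu$ is a positive function of $t$, we can write
\begin{equation}\label{eq:twist}
\log\sigma=\log\nu-y^2
\end{equation}
near $t_*$, where $y$ is a smooth function of $t$ with a simple zero at $t_*$.

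If $0<t_*<1$, then $\Gamma$ acts freely near $\{t=t_*\}$, and $P_\nu$ is an annulus with coordinates $(y,\theta)$. If $t_*=0$, then $\Gamma$ acts with weights $(1,2)$, hence freely near the $w_0$-axis, and $P_\nu$ is a disc. The function $w_1\bar w_0^2/|w_0|^3$ is a complex coordinate on it, of squared modulus $t/(1-t)$. Taking $y\geq0$ and rescaling radially, we get a smooth coordinate $u$ with $|u|^2=y$. The case $t_*=1$ is symmetric. In each case $P_\nu$ is a neighbourhood of $\{y=0\}$ in one of the two surfaces $P$ of Lemma~\ref{lem:cancel}.

Fix the functions $e$ and $g$ of that lemma for both surfaces, and $m\geq1$ with $\supp e\subset F[-m,m]\times P$. Let $a=m+2$. For small $\eps>0$ choose a profile $k=k_1(\sigma)$ with
\[
k=a-\eps^{-1}\log(\sigma/\delta)\qquad\text{where}\quad|\log(\sigma/\delta)|\leq\eps(m+1)
\]
and with support in $\{\sigma<2\delta\}$. It is smooth at the origin if all derivatives of $k_1$ vanish at $0$. Over a neighbourhood of $F[-m,m]$ that does not depend on $\eps$, the equation of $\Sigma_0$ becomes
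\[
\log(\sigma/\delta)+\eps f=0\,.
\]
By \eqref{eq:twist}, near a resonant value this is \eqref{eq:graph} with $H=\eps f-y^2$.

Over a critical point of $f$ the Reeb field of $\Sigma_0$ is $X_\sigma/\sigma$, and $\sigma\geq\delta/2$ for small $\eps$. By Lemma~\ref{lem:first}, every short closed orbit of $\Sigma_0$ thus has a resonant value of $t$ and lies over the critical set of the corresponding function $\eps f-y^2$.

Let $r_\eps\co P\to P$ be the rescaling $(y,\theta)\mapsto(\sqrt\eps\,y,\theta)$ or $u\mapsto\eps^{1/4}u$, respectively. It pulls $\eps f-y^2$ back to $\eps(f-y^2)$. At each resonant value replace $H$ by the function determined by
\[
H\big(x,r_\eps(p)\big)=\eps\,g(x,p)\,,\qquad p\in P\,.
\]
For small $\eps$ these changes take place in disjoint neighbourhoods of the finitely many resonant values, and $1+YH=1+O(\eps)$ is positive. Let $\Sigma$ be the resulting hypersurface.

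Consider the field \eqref{eq:reduced} in the coordinates $(x,p)$ on a fixed compact neighbourhood of $\supp e$. As $\eps\to0$, the forms $\eps^{-1/2}r_\eps^*\omega_\nu$ converge with all derivatives to an area form. So the $\hat F$-component of the field is $O(\eps)$ and the $P$-component is $O(\sqrt\eps)$, both in $C^1$. The field has no zeros because $g$ has no critical points. By Section~\ref{subsec:slow}, for small $\eps$ no short closed Reeb orbit of $\Sigma$ passes over any of the copies of $\supp e$.

Any other short closed orbit is an orbit of $\Sigma_0$, and so lies over a critical point of $f-y^2$. But all these points belong to $\supp e$, since $g$ has no critical points. Hence $\Sigma$ has no short closed orbit.
\end{proof}

\subsection{Increasing the action}

\begin{proof}[{\bf Proof of Proposition \ref{prop:local} for type (W)}]
We use $\nu=\rho$, so that $\Gamma$ is the Hopf circle and $P_\nu=\CP^1$. Apply Lemma~\ref{lem:move} to the disc $\Delta=\{\mu_0/\rho\leq\delta/(2T)\}$. For large $m$ put
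\[
a=m+2\,,\qquad\eps=\frac1m\log\frac{2T}{\delta}\,.
\]
Let $k=k_1(\rho)\,k_2(\mu_0)$, with factors chosen as follows. The function $k_1\geq0$ has support in $[0,4T)$, has negative derivative where it is positive, and satisfies
\[
k_1=a-\eps^{-1}\log(\rho/\delta)\qquad\text{where}\quad-2\eps\leq\log(\rho/\delta)\leq\eps(m+1)\,.
\]
This is possible because $\delta\rme^{\eps(m+1)}=2T\rme^\eps<4T$. The function $k_2$ is non-increasing, equals $1$ on $[0,3\delta]$, and has support in $[0,4\delta)$. On $\{a\leq k\leq a+1\}$ we have $\rho\leq\delta$ and $Y_0k=-1/\eps$. So $(a,k)$ is a profile.

Suppose that $(x,[w])\in\KK_m$ and $\rho(w)=\delta\rme^{-\eps f(x)}$. If $f(x)\geq-1$, then $\mu_0\leq\delta\rme^\eps$. If $[w]\in\Delta$, then $\rho\leq2T$ and $\mu_0\leq\delta$. Thus $\mu_0<3\delta$ persists on a neighbourhood of $\KK_m$ whose radius is independent of $m$. Over this neighbourhood $\Sigma_0$ is given by \eqref{eq:graph} with $H=\eps f$. Define $\Sigma$ by taking
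\[
H=\eps\,g_m
\]
instead. By Lemma~\ref{lem:move}~(c), $1+YH$ is positive for large $m$.

On $\{-a\leq s\leq0\}$ the symplectic form of $\hat F$ is $\Lambda\rme^{s+a}(\rmd s\wedge\beta+\rmd\beta)$, and $\rme^{s+a}\geq1$. Together with (a) and (c) in Lemma~\ref{lem:move}, this shows that the field \eqref{eq:reduced} is $O(\eps)$ in $C^1$ on our neighbourhood of $\KK_m$, with a constant independent of $m$. Since $\eps\to0$ as $m\to\infty$, Section~\ref{subsec:slow} applies for large $m$. A short closed Reeb orbit that passes over $\KK_m$ must then lie over a critical point of $g_m$. There the Reeb field is $X_\rho/\rho$, whose least period is
\[
\rho=\delta\rme^{-\eps g_m}>\delta\rme^{\eps(m-1)}=2T\rme^{-\eps}>T\,.
\]
So there is no such orbit.

Any other short closed orbit is an orbit of $\Sigma_0$. By Lemma~\ref{lem:first} it lies over $\{x\}\times\CP^1$ for a critical point $x$ of $f$, and this set is contained in $\KK_m$. Hence $\Sigma$ has no short closed orbit.
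\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Insertion into a shape\label{sec:insertion}}

The modification in Proposition~\ref{prop:local} is thin in the $w_0$-direction and large in all others. It remains to make room for it inside $D$. Write
\[
(W,\lambda_W)=\big(T^*Q\times\C^{n-1-d}\times\C,\ \lambda_Q+\lambda_0\big)
\]
with Liouville field $Y_W$, and regard $j$ from Lemma~\ref{lem:split} as an embedding of $V\times\C$ into $W$ of codimension two.

\subsection{Twisting in codimension two}

The next lemma is an exact version of Gromov's construction of isosymplectic embeddings, see \cite[Section 3.4.2]{gro86} and \cite[Section 12.1]{em02}.

\begin{lem}\label{lem:twisting}
Let $X\subset V\times\C$ be a compact domain and $W_1\subset W$ an open neighbourhood of the zero section $Q$. For some $\delta>0$ there is an exact embedding $X\times\{\mu_0\leq4\delta\}\to W_1$ whose restriction to $X\times\{0\}$ is homotopic to $j$ in $W$.
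\end{lem}

\begin{proof}
Let $\vartheta=\lambda_V+\lambda_0$ on $X$. Call a $1$-form $\vartheta'$ on $X$ {\it realised} if some embedding $X\to W_1$, homotopic to $j$ in $W$, pulls $\lambda_W$ back to $\vartheta'$ up to an exact form. The backward flow of $Y_W$ shows that $c\vartheta$ is realised for some $c\in(0,1)$.

Suppose that $\vartheta'$ is realised and that $\rmd\vartheta'$ is homotopic to $\rmd\vartheta$ through non-degenerate forms. The symplectic normal bundle of the embedding is then a line bundle with the same first Chern class as that of $j$, so it is trivial. By the symplectic neighbourhood theorem the embedding extends to an exact embedding of $(X\times B^2,\vartheta'+\lambda_0)$ into $W_1$, for a small disc $B^2$. Let $p,q$ be functions on $X$. Take a square that contains the image of $(p,q)$, and an area-preserving immersion $\phi$ of this square into $B^2$. To find one, stretch the square into a thin strip and wind the strip around an annulus. The graph of $\phi\circ(p,q)$ realises $\vartheta'+p\,\rmd q$.

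Write $\vartheta$ as a finite sum $\sum_ip_i\,\rmd q_i$. Starting from $c\vartheta$, add the forms $\frac{1-c}{l}\,p_i\,\rmd q_i$ one at a time, running through all $i$ in each of $l$ rounds. For large $l$ all intermediate forms are $C^1$-close to the segment from $c\vartheta$ to $\vartheta$, so the previous step applies each time. Hence $\vartheta$ is realised. One more application of the neighbourhood theorem finishes the proof.
\end{proof}

\subsection{A long flow box\label{subsec:box}}

A section of $\Int D\to Q$ is isotopic in $C$ to the zero section, which is isotropic with trivial symplectic normal bundle. Since $d<n$, the $C^0$-dense $h$-principle for subcritical isotropic embeddings \cite[Section 12.4]{em02} deforms it inside $\Int D$ into an isotropic copy of $Q$ with trivial symplectic normal bundle. Again since $d<n$, a generic such copy has no Reeb chords. The neighbourhood theorem \cite[Theorem 6.2.2]{gei08} gives a strict contact embedding of a box
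\[
\big([-\eta,\eta]\times W_0,\ \rmd b+\lambda_W\big)
\]
into $\Int D$, where $W_0\subset W$ is a disc bundle over $Q$. If the box is small enough, no Reeb orbit returns to it after leaving. Fix a smaller open disc bundle $W_1$ with closure in $\Int W_0$.

We lengthen the box by inserting the suspension of a Hamiltonian diffeomorphism, a device familiar from \cite{abhs18}. Given $L>0$, choose a function $H\geq0$ with support in $\Int W_0$ such that $H=L$ on $W_1$ and $Y_WH\leq0$. Its Hamiltonian flow $\psi_t$ satisfies
\[
\psi_1^*\lambda_W=\lambda_W-\rmd\ell\,,\qquad
\ell=\int_0^1(H-Y_WH)\circ\psi_t\,\rmd t\geq0\,,
\]
and $\ell=L$ on $W_1$. So $\Psi(b,v)=\big(b+\ell(v),\psi_1(v)\big)$ is a strict contactomorphism, equal to the identity for $v$ near $\partial W_0$. Replace the box by
\[
\big\{-\eta\leq b\leq\eta+\ell\circ\psi_1^{-1}\big\}\subset\R\times W_0\,,
\]
glued in by $\Psi$ along the top and by the identity along the rest of the boundary.

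The result $D_L$ is a strict contact manifold of shape $S$. It is diffeomorphic to $D$ relative to the boundary, because $\psi_1$ is isotopic to the identity with compact support. It has no closed Reeb orbits and contains the flow box $[0,L]\times W_1$, to which no orbit returns after leaving.

\subsection{The homotopy type}

\begin{proof}[{\bf Proof of Theorem \ref{thm:main} (iii) and (iv)}]
We may assume $T\geq\pi$. Take $F$ of type (P) for (iii) and of type (W) for (iv). The remaining choices are made in the following order.

Proposition~\ref{prop:local} provides $\Lambda$ and $A$. Identify $(N,\Lambda\beta)$ with $(N,\beta)$ by scaling $b$ and applying the Liouville flow of $V$. Choose a compact interval $I$ and a compact domain $X\subset V\times\C$ such that $A\times\{\mu_1\leq4T\}$ lies in the interior of $I\times X$.

Lemma~\ref{lem:twisting} provides $\delta\in(0,T)$ and an exact embedding of $X\times\{\mu_0\leq4\delta\}$ into $W_1$. It lifts to a strict contact embedding of the contactisations. After a translation in $b$, the lift maps $I\times X\times\{\mu_0\leq4\delta\}$ into $[0,L]\times W_1$ for some $L$.

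Form $D_L$ and carry out in it the modification of Proposition~\ref{prop:local} for this $\delta$. The result $(M,\alpha)$ has shape $S$. An orbit that leaves the modified copy of $I\times X\times\{\mu_0\leq4\delta\}$ never returns. So every closed Reeb orbit of $M$ is a closed Reeb orbit of $\Sigma$, and has period greater than $T$.

As a smooth manifold, $M$ is the upper end of the cobordism
\[
E=\big([0,1]\times D\big)\cup_{N_0\times B^4}\big(F\times B^4\big)
\]
of dimension $2n+2$, where $N_0\times B^4\to D$ induces the identity of $G$. Relative to $D$, the cobordism $E$ has handles of index $2$ and $3$. Relative to $M$, the indices are $2n-1$ and $2n$. Therefore
\[
\pi_1M=\pi_1E=\pi_1F\,.
\]
For type (P) the kernel of $\iota$ on $\pi_1$ is thus $K$, and $\iota$ is acyclic by part (i). This proves (iii).

For type (W), $E$ is an $h$-cobordism with $\tau(E,D)=\tau$. By \eqref{eq:duality} we have $\tau(E,M)=-\bar\tau$. The section $Q\to S\subset D$ is a simple homotopy equivalence, and the maps $Q\to D\subset E$ and $Q\to M\subset E$ are homotopic along $[0,1]\times S$. So $\iota$ is a homotopy equivalence with $\tau=\tau(\iota)-\bar\tau$. This proves (iv).
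\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\end{document}
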